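\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{settings}[theorem]{Settings}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sfM}{\mathsf{M}}
\DeclareMathOperator{\Pic}{Pic}
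\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Horrocks' splitting criterion on toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J60, 14M25; Secondary 13D02, 13D45.}
\keywords{Splitting of vector bundles, cohomology tables, toric varieties, Koszul complexes}

\begin{abstract}
A vector bundle on a projective space splits if it has the cohomology table of a direct sum of line bundles. Eisenbud, Erman and Schreyer proved the same for products of projective spaces when the line bundles are totally ordered, and left open whether this hypothesis is needed. We show that it is. Every smooth projective toric variety other than a projective space carries indecomposable bundles, depending on arbitrarily many parameters, which all have the table of one split bundle. We also prove the criterion on every smooth projective toric variety when the successive differences of the line bundles are nef, and show that ``nef'' cannot be replaced by ``big and movable''.

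The appendix determines which bundles on $\PP^1\times\PP^1$ are direct summands of a bundle with a split cohomology table.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about recognizing direct sums of line bundles from the dimensions of their cohomology groups. We begin with the terminology.

\begin{definition}
Let $\cE$ be a vector bundle on a smooth projective variety $X$. The \emph{cohomology table} of $\cE$ is the function
\[
h(\cE)\colon \ZZ\times\Pic X\longrightarrow\ZZ,\qquad (j,\cL)\longmapsto \dim H^j(X,\cE\otimes\cL).
\]
We call $\cE$ \emph{split} if it is a direct sum of line bundles, and \emph{numerically split} if $h(\cE)=h(\cE')$ for some split bundle $\cE'$.
\end{definition}

\begin{remark}\label{rem_table}
\begin{enumerate}
\item[(a)] Tables are additive on direct sums. The table of $\cE$ determines those of its twists and, by Serre duality, that of $\cE^\vee$.
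\item[(b)] A numerically split bundle on $\PP^d$ has no intermediate cohomology. It is therefore split by the theorem of Horrocks \cite{Hor}.
\end{enumerate}
\end{remark}

On other toric varieties, line bundles themselves have intermediate cohomology. The natural analogue of Horrocks' theorem is then the assertion that numerically split bundles are split. It has been established under ordering hypotheses on the summands.

\begin{theorem}\label{thm_known}
Let $X$ be a smooth projective toric variety and $\cE$ a vector bundle with $h(\cE)=h(\cL_1\oplus\cdots\oplus\cL_r)$, where the $\cL_i$ are line bundles. Then $\cE\cong\bigoplus_i\cL_i$ in each of the following cases.
\begin{enumerate}
\item[(a)] $X$ is a product of projective spaces and every $\cL_{i+1}\otimes\cL_i^{-1}$ is nef {\rm(Eisenbud--Erman--Schreyer \cite[Theorem~7.2]{EES})}.
\item[(b)] $X$ has Picard rank two and every $\cL_{i+1}\otimes\cL_i^{-1}$ is nef {\rm(Brown--Sayrafi \cite[Theorem~1.5]{BS})}.
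\item[(c)] Every $\cL_{i+1}\otimes\cL_i^{-1}$ is trivial or ample {\rm(Sayrafi \cite{Say})}.
\end{enumerate}
\end{theorem}

The proofs use Tate resolutions or resolutions of the diagonal. A recent criterion of a different kind, involving the second Chern class, is given in \cite{Ch}. It was left open in \cite{EES} whether any ordering hypothesis is needed. We answer this question for all smooth projective toric varieties.

\begin{theorem}[see Theorem~\ref{thm_nonsplit}]\label{intro_nonsplit}
Let $X$ be a smooth projective toric variety. Every numerically split bundle on $X$ is split if and only if $X$ is a projective space. If $X$ is not a projective space, then for every $r\ge0$ there are pairwise non-isomorphic indecomposable bundles of rank greater than one, indexed by the points of $\PP^r$, which all have the table of the same split bundle.
\end{theorem}

Thus some hypothesis is necessary, and one may ask which one. Our second theorem contains all three cases of Theorem~\ref{thm_known}.

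\begin{theorem}[see Theorem~\ref{thm_nef} and Example~\ref{ex_movable}]\label{intro_nef}
The conclusion of Theorem~\ref{thm_known} holds on every smooth projective toric variety when all $\cL_{i+1}\otimes\cL_i^{-1}$ are nef. It can fail when each of them is either trivial or big and movable.
\end{theorem}

The method has points in common with Nakajima's construction of splitting non-commutative crepant resolutions of Hibi rings \cite{Nak}, which builds on \cite{SpVdB,VdB}. There one takes Koszul complexes on subsets of the variables, and checks that they remain acyclic after applying $\Hom$ from a prescribed set of rank one modules. Local cohomology is read off from the signs of exponent vectors, and a condition on all characters is reduced to the conic ones.

We use similar tools for another purpose. For Theorem~\ref{intro_nonsplit}, let $s$ be the least number of Cox variables with no common zero on $X$. The sign description shows that, up to position $s-1$, the higher cohomology of all twists of the Koszul complex on all variables is acyclic. The Koszul complex on those $s$ variables then kills the one remaining connecting map. Hence the $s$-th syzygy sequence does not split, although the cohomology table cannot distinguish it from the split sequence. For Theorem~\ref{intro_nef} we test the bundle against the summands of toric Frobenius direct images, which are the global counterparts of conic modules. No resolution of the diagonal is needed.

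We do not classify the individual split bundles that are determined by their tables, nor do we find the least rank of a counterexample on a given variety.

\medskip

Section~\ref{sec_prelim} collects facts on toric varieties. We prove Theorem~\ref{intro_nonsplit} in Section~\ref{sec_nonsplit} and Theorem~\ref{intro_nef} in Section~\ref{sec_nef}. In Appendix~\ref{sec_quadric} we show that the direct summands of numerically split bundles on $\PP^1\times\PP^1$ are exactly the bundles without jumping lines.

\subsection*{Notation and Conventions}
The ground field $\kk$ is algebraically closed, of any characteristic, and $X$ is a smooth projective toric variety of dimension $d\ge1$. Complexes are indexed homologically. Unless another grading is named, ``graded'' means $\Pic X$-graded, and maps of graded modules have degree zero.

\section{Preliminaries}\label{sec_prelim}

\subsection{Preliminaries on toric varieties}
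We refer to \cite{CLS} for the basic theory. Let $\sfM$ be the character lattice of $X$. Let $v_1,\dots,v_n$ be the primitive generators of the rays of its fan $\Sigma$, and $D_1,\dots,D_n$ the corresponding divisors. Put $[n]=\{1,\dots,n\}$ and $\sigma_i(u)=\langle u,v_i\rangle$. There is an exact sequence
\[
0\longrightarrow\sfM\xrightarrow{\ \sigma\ }\ZZ^n\longrightarrow\Pic X\longrightarrow0 .
\]
The Cox ring $S=\kk[x_1,\dots,x_n]$ is graded by $\ZZ^n$, and hence both by $\Pic X$ and by total degree. We write $\mm=(x_1,\dots,x_n)$.

For a coherent sheaf $\cF$ put $H^j_*(\cF)=\bigoplus_{\alpha\in\Pic X}H^j(X,\cF(\alpha))$ and $\Gamma_*=H^0_*$. Sheafification of graded $S$-modules is exact, and $\Gamma_*(\cO_X)=S$. If a map of finitely generated graded free modules has kernel $Z$, then left exactness gives $\Gamma_*(\widetilde Z)=Z$. In particular $\widetilde Z$ is split only if $Z$ is free.

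A subset $I\subset[n]$ is a \emph{face} if the $v_i$ with $i\in I$ are the ray generators of a cone of $\Sigma$. Otherwise it is a \emph{non-face}, which means that the $x_i$ with $i\in I$ have no common zero on $X$. Let $\Sigma_I$ be the simplicial complex of faces contained in $I$. For $m\in\ZZ^n$ put $\supp_-m=\{i\mid m_i<0\}$. We abbreviate $H^j_*(\cO_X)$ to $H^j$, so that $H^0=S$.

\begin{lemma}[{see \cite{EMS}, \cite[Theorem~9.1.3]{CLS}}]\label{lem_signs}
The $S$-module $H^j$ is $\ZZ^n$-graded, and
\[
H^j_m\cong\widetilde H^{j-1}(\Sigma_{\supp_-m};\kk).
\]
Multiplication by $x_i$ is a bijection $H^j_m\to H^j_{m+e_i}$ whenever $m_i\ne-1$.
\end{lemma}

The last assertion already holds for each term of the \v{C}ech complex of the standard affine cover, since these terms are sums of localizations of $S$ at monomials.

We denote by $s(X)$ the least cardinality of a non-face.

\begin{lemma}\label{lem_s}
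If $X\not\cong\PP^d$, then $2\le s(X)\le d\le n-2$.
\end{lemma}

\begin{proof}
Singletons are faces, so $s(X)\ge2$. The only smooth complete toric variety with $n=d+1$ is $\PP^d$, so $n\ge d+2$. If every $d$-element subset were a face, a cone of dimension $d-1$ would lie in $n-d+1\ge3$ maximal cones. It lies in exactly two, and hence $s(X)\le d$.
\end{proof}

\subsection{Preliminaries on conic line bundles}
For $\ell\ge1$ let $\varphi_\ell\colon X\to X$ be the toric Frobenius morphism, which extends the $\ell$-th power map of the torus. It is finite and surjective, and $\varphi_\ell^*\cL\cong\cL^{\otimes\ell}$ for every line bundle $\cL$. For $D=\sum_ia_iD_i$, sorting characters by their classes modulo $\ell\sfM$ gives Thomsen's decomposition \cite{Tho} (see also \cite{Ach}):
\begin{equation}\label{eq_thomsen}
\varphi_{\ell*}\cO_X(D)\cong\bigoplus_{u\in\sfM/\ell\sfM}\cO_X\Bigl(\sum_i\Bigl\lfloor\frac{a_i+\sigma_i(u)}{\ell}\Bigr\rfloor D_i\Bigr).
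\end{equation}
For $D=0$ the summands are given by the same formula as the conic modules of \cite{BG,Nak}.

\begin{lemma}\label{lem_conic}
Let $B$ be an ample divisor and $\ell>D\cdot B^{d-1}$. If a summand $\cL$ in \eqref{eq_thomsen} has a non-zero section, then $\cL\cong\cO_X$.
\end{lemma}

\begin{proof}
The inclusion $\cL\to\varphi_{\ell*}\cO_X(D)$ is adjoint to a non-zero map $\cL^{\otimes\ell}\to\cO_X(D)$. Thus $\ell(\cL\cdot B^{d-1})\le D\cdot B^{d-1}<\ell$, and so $\cL\cdot B^{d-1}\le0$. An effective divisor of non-positive degree is zero.
\end{proof}

\section{Numerically split bundles which do not split}\label{sec_nonsplit}

The simplest example can be checked by hand.

\begin{example}\label{ex_quadric}
Let $X=\PP^1\times\PP^1$, and let $\cK$ be the sheafified Koszul complex on the four Cox variables. It is exact. The kernels $\cZ_q=\Ker(\cK_q\to\cK_{q-1})$ for $q=1,2$ are bundles of rank three, and they fit into
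\[
0\longrightarrow\cZ_2\longrightarrow\cK_2=\cO(-2,0)\oplus\cO(-1,-1)^{\oplus4}\oplus\cO(0,-2)\longrightarrow\cZ_1\longrightarrow0 .
\]
The map $H^0_*(\cK_2)\to H^0_*(\cZ_1)$ is surjective, because the Koszul complex of modules is exact in position $1$. The dual of the displayed sequence is a twist of the same sequence, so $H^2_*(\cZ_2)\to H^2_*(\cK_2)$ is injective by Serre duality. Hence all connecting maps vanish in all twists, and
\[
h(\cZ_1\oplus\cZ_2)=h(\cK_2).
\]
However, $\Gamma_*(\cZ_1)$ is the second syzygy of $\kk$ and has projective dimension two. Thus $\cZ_1\oplus\cZ_2$ is not split.
\end{example}

The main result of this section is the following.

\begin{theorem}\label{thm_nonsplit}
Suppose that $X\not\cong\PP^d$, and let $r\ge0$. There are a split bundle $\cP$ and vector bundles $\cE_c$, for $c\in\kk^{r+1}\setminus\{0\}$, with the following properties.
\begin{enumerate}
\item[(a)] $h(\cE_c)=h(\cP)$.
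\item[(b)] $\cE_c$ is indecomposable of rank greater than one.
\item[(c)] If $\cE_c\cong\cE_{c'}$, then $c'\in\kk^\times c$.
\end{enumerate}
\end{theorem}

Together with Remark~\ref{rem_table}(b), this gives Theorem~\ref{intro_nonsplit}. We compute the tables of certain syzygy bundles in Subsection~\ref{subsec_table}, and show when they are indecomposable in Subsection~\ref{subsec_indec}. The bundles $\cE_c$ are constructed in Subsection~\ref{subsec_construction}.

\subsection{Methods for determining the cohomology table}\label{subsec_table}
In view of Example~\ref{ex_movable}, we allow a subset of the variables.

\begin{definition}
Let $A\subset[n]$ and $s\ge2$. We call $(A,s)$ a \emph{Koszul pair} if
\begin{enumerate}
\item[(K1)] $A$ contains a non-face with $s$ elements;
\item[(K2)] $H^j_m=0$ whenever $j>0$ and $|A\cap\supp_-m|<s$;
\item[(K3)] $H^j=0$ for $0<j<s-1$.
\end{enumerate}
\end{definition}

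\begin{lemma}\label{lem_pair}
The pair $([n],s(X))$ is a Koszul pair.
\end{lemma}

\begin{proof}
Put $s=s(X)$. Condition (K1) holds by definition. If $|I|<s$, then $\Sigma_I$ is a simplex or has no vertices. This gives (K2) by Lemma~\ref{lem_signs}. For any $I$, the complex $\Sigma_I$ contains the $(s-2)$-skeleton of the simplex on $I$. Thus $\widetilde H^i(\Sigma_I;\kk)=0$ for $0\le i<s-2$, which gives (K3).
\end{proof}

\begin{settings}\label{settings}
Let $(A,s)$ be a Koszul pair and $S_A=\kk[x_i\mid i\in A]$. Let
\[
F=(\cdots\to F_2\to F_1\to F_0\to0)
\]
be a bounded complex of finitely generated graded free $S_A$-modules. We assume that $H_0(F)$ and $H_1(F)$ have finite length, and that $H_q(F)=0$ for $q\ge2$.

Let $\cF$ be the sheafification of $F\otimes_{S_A}S$. The complex $F$ becomes exact after inverting any $x_i$ with $i\in A$, so $\cF$ is exact by (K1). Consequently $\cZ_q(F)=\Ker(\cF_q\to\cF_{q-1})$ is a vector bundle, by induction on $q$.
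\end{settings}

The next lemma plays the role of the acyclicity lemma for separated characters in \cite{Nak,SpVdB}.

\begin{lemma}\label{lem_acyclic}
We have $H_q(F\otimes_{S_A}H^j)=0$ for all $j>0$ and $q<s$.
\end{lemma}

\begin{proof}
First let $K$ be the Koszul complex on the variables of $S_A$. For $m\in\ZZ^n$, the degree $m$ part of $K_q\otimes H^j$ is
\[
\bigoplus_{I\subset A,\ |I|=q}H^j_{m-e_I},\qquad\text{where }e_I=\sum_{i\in I}e_i .
\]
Suppose that $m_i\ne0$ for some $i\in A$. By Lemma~\ref{lem_signs}, the map $x_i\colon H^j_{m-e_I-e_i}\to H^j_{m-e_I}$ is bijective for every $I\not\ni i$. The degree $m$ part of $K\otimes H^j$ is then the cone of an isomorphism, so it is exact.

Suppose instead that $m_i=0$ for all $i\in A$. Then $A\cap\supp_-(m-e_I)=I$, and the terms with $q<s$ vanish by (K2).

We have shown that $\Tor^{S_A}_q(\kk,H^j)=0$ for $q<s$. By induction on the length, the same holds with any graded module of finite length in place of $\kk$. The assertion now follows from the spectral sequence
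\[
\Tor^{S_A}_a(H_b(F),H^j)\Longrightarrow H_{a+b}(F\otimes_{S_A}H^j).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem_factor}
Let $\cF_{\le s}$ be the subcomplex $\cF_s\to\cdots\to\cF_0$ of $\cF$. For every $\alpha\in\Pic X$, every map $f\colon\cO_X(-\alpha)\to\cF_0$ induces the zero morphism $\cO_X(-\alpha)\to\cF_{\le s}$ in the derived category.
\end{lemma}

\begin{proof}
Take a non-face $I\subset A$ with $|I|=s$, and put $F'=F\otimes_{S_A}S$. Let $K^{(e)}$ be the Koszul complex over $S$ on $(x_i^e)_{i\in I}$. Then
\[
\varinjlim_e\Hom_S(K^{(e)},F')=\Bigl(S\to\bigoplus_{i\in I}S[x_i^{-1}]\to\cdots\Bigr)\otimes_SF' .
\]
The natural map from this complex to $F'$ is a quasi-isomorphism, since each $F'[x_i^{-1}]$ is exact. Hence, for some $e$, the chain map $f\colon S(-\alpha)\to F'$ is homotopic to one that factors through $K^{(e)}(-\alpha)$.

The complex $K^{(e)}$ lies in positions $0,\dots,s$, and the homotopy takes values in $F'_1$. So the factorization and the homotopy both lie in $F'_{\le s}$. Finally, the sheafification of $K^{(e)}$ is exact because $I$ is a non-face.
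\end{proof}

\begin{proposition}\label{prop_table}
If $H_0(F)$ and $H_1(F)$ have the same $\Pic X$-graded Hilbert function, then
\[
h(\cZ_s(F))=\sum_{q=0}^s(-1)^{s-q}\,h(\cF_q).
\]
\end{proposition}

\begin{proof}
Put $\cZ=\cZ_s(F)$ and $N_q=H_q(F)\otimes_{S_A}S$. The modules $N_0$ and $N_1$ have the same Hilbert function. The exact sequence $0\to\cZ\to\cF_s\to\cdots\to\cF_0\to0$ gives a spectral sequence
\[
E_1^{p,j}=F_{s-p}\otimes_{S_A}H^j\quad(0\le p\le s)\quad\Longrightarrow\quad H^{p+j}_*(\cZ).
\]
For $1\le p\le s$ we have $E_2^{p,j}=H_{s-p}(F\otimes H^j)$. By Lemma~\ref{lem_acyclic}, the only terms with $p\ge1$ that can be non-zero are
\[
E_2^{s-1,0}=N_1\qquad\text{and}\qquad E_2^{s,0}=N_0 .
\]

The term $N_1$ survives. If $s=2$, no differential on the second or a later page reaches it. If $s\ge3$, the only such differential starts at $E^{0,s-2}$, which is zero by (K3).

The term $E_\infty^{s,0}$ is the image of $H^0_*(\cF_0)$ in the hypercohomology of $\cF_{\le s}$, and this image is zero by Lemma~\ref{lem_factor}. Hence the differential $E_2^{0,s-1}\to N_0$ is surjective. There are no other non-zero differentials from the second page on.

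Fix $\alpha\in\Pic X$. We obtain $\dim H^j(X,\cZ(\alpha))=\dim(E_2^{0,j})_\alpha$ for $j\ne s-1$. The same holds for $j=s-1$, since the correction $\dim(N_1)_\alpha-\dim(N_0)_\alpha$ is zero. On the other hand, the Euler characteristic of the $j$-th row gives
\[
\sum_{p=0}^s(-1)^p\dim(E_1^{p,j})_\alpha=\dim(E_2^{0,j})_\alpha ,
\]
where for $j=0$ the contributions of $N_0$ and $N_1$ cancel. This is the required formula.
\end{proof}

We apply this to the following complexes. Let $N$ be a graded $S_A$-module of finite length, with minimal graded free resolution $(P,\partial)$. Let $\eta=(\eta_q\colon P_q\to P_{q-2})_q$ be a family of graded maps commuting with $\partial$. It represents a class $[\eta]\in\Ext^2_{S_A}(N,N)_0$. Define a complex $F(\eta)$ by
\begin{equation}\label{eq_cone}
F(\eta)_q=P_q\oplus P_{q-1},\qquad(a,b)\longmapsto(\partial a,\ \eta a-\partial b).
\end{equation}
It is an extension of $P$ by $P[1]$. Its homology is therefore $N$ in positions $0$ and $1$, and zero elsewhere. Let $\cP_q$ be the split bundle associated with $P_q\otimes_{S_A}S$. The sum in Proposition~\ref{prop_table} telescopes, and we obtain the following.

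\begin{corollary}\label{cor_table}
For every $N$ and $\eta$ as above, $h(\cZ_s(F(\eta)))=h(\cP_s)$. In particular, taking $\eta=0$, we have $h(\cZ_{s-1}(P)\oplus\cZ_s(P))=h(\cP_s)$.
\end{corollary}

\subsection{Indecomposability of the syzygy bundles}\label{subsec_indec}
For the rest of this section we assume that $X\not\cong\PP^d$, and take $(A,s)=([n],s(X))$. Thus $S_A=S$ and $2\le s\le n-2$. We recover a complex from its syzygy bundle by splicing two resolutions, as in \cite{Hor}.

\begin{lemma}\label{lem_recover}
Let $F$ be as in Settings~\ref{settings}, and suppose that $F_{s+1}\to F_s$ has entries in $\mm$.
\begin{enumerate}
\item[(a)] The bundle $\cZ_s(F)$ determines $F$ up to isomorphism in the derived category of graded $S$-modules.
\item[(b)] If $F$ is non-zero and indecomposable in that category, then $\cZ_s(F)$ is indecomposable of rank greater than one.
\end{enumerate}
\end{lemma}

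\begin{proof}
The complex $F$ is the direct sum of a minimal complex and of trivial complexes $S(\alpha)\xrightarrow{1}S(\alpha)$. By hypothesis, none of the latter lies in positions $s+1,s$, so none contributes to $\cZ_s(F)$. We may thus assume that $F$ is minimal. Put
\[
Z=\Gamma_*(\cZ_s(F))=\Ker(F_s\to F_{s-1}).
\]
Since $H_q(F)=0$ for $q\ge s$, the complex $\cdots\to F_{s+2}\to F_{s+1}$ is the minimal free resolution of $Z$.

Write $(-)^*=\Hom_S(-,S)$. For a graded module $N$ of finite length, $\Ext^q_S(N,S)=0$ for $q<n$. It follows that $F^*$ is exact at $F_q^*$ for $q<n$, and in particular for $q\le s+1$. As $Z^*=\Ker(F_{s+1}^*\to F_{s+2}^*)$, we see that
\[
0\to F_0^*\to\cdots\to F_s^*\to Z^*\to0
\]
is the minimal free resolution of $Z^*$. Its last map is dual to the inclusion $Z\subset F_s$.

Therefore $F$ is obtained by splicing the minimal resolution of $Z$ with the dual of the minimal resolution of $Z^*$, along $Z\to Z^{**}$. This proves (a).

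The splicing construction commutes with direct sums. A decomposition of $\cZ_s(F)$ into two non-zero bundles would thus decompose $F$ into two non-zero bounded minimal complexes. Such complexes are non-zero in the derived category, contrary to the assumption in (b). Finally, if $\cZ_s(F)$ had rank at most one, then $Z$ would be free and the spliced complex would be exact. This is also excluded.
\end{proof}

\begin{lemma}\label{lem_class}
Let $N$ be a graded $S$-module of finite length with $\End_S(N)_0=\kk$. If $F(\eta)\cong F(\eta')$ in the derived category, then $[\eta']\in\kk^\times[\eta]$. If $[\eta]\ne0$, then $F(\eta)$ is indecomposable in the derived category.
\end{lemma}

\begin{proof}
The truncation triangle $N[1]\to F(\eta)\to N\to N[2]$ has connecting morphism $\pm[\eta]$. An isomorphism $F(\eta)\cong F(\eta')$ induces an isomorphism of truncation triangles, and acts by non-zero scalars on $H_0$ and $H_1$. This proves the first assertion.

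Since $N$ is indecomposable, a non-trivial decomposition of $F(\eta)$ must be of the form $N\oplus N[1]\cong F(0)$. By the first assertion, this forces $[\eta]=0$.
\end{proof}

\subsection{Construction of the bundles}\label{subsec_construction}
It remains to find a module with many classes $[\eta]$ to which Lemma~\ref{lem_recover} applies.

\begin{lemma}\label{lem_character}
After renumbering the rays, there is $u\in\sfM$ such that $\sigma_1(u)<0$, $\sigma_2(u)<0$ and $\sum_i\sigma_i(u)\ge0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_s}, $d\ge2$ and $n\ge4$. For a point $w\in\sfM\otimes\mathbb{R}$ outside the hyperplanes $v_i^\perp$, let $p(w)$ be the number of $i$ with $\sigma_i(w)>0$. Join such a point $w$ to $-w$ by a path that crosses only one of the distinct hyperplanes at a time. Each hyperplane belongs to one ray or to two opposite rays, so $p$ changes by at most one at each crossing.

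As $p(-w)=n-p(w)$, we have $2\le p\le n-2$ on some chamber. Take a lattice point $u$ of this chamber. At least two of the $\sigma_i(u)$ are positive and at least two are negative. Replacing $u$ by $-u$ if necessary, we get $\sum_i\sigma_i(u)\ge0$.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{thm_nonsplit}]
Take $u$ as in Lemma~\ref{lem_character} and an integer $e\ge(r+1)\max_i|\sigma_i(u)|$. Consider the monomials
\[
f_1=x_1^e,\qquad f_2=(x_2\cdots x_n)^e,\qquad g_k=\prod_{i=1}^nx_i^{e+k\sigma_i(u)}\quad(1\le k\le r+1).
\]
The exponents of $x_1$ and $x_2$ in $g_k$ are less than $e$, so $g_k\notin(f_1,f_2)$. Choose $t$ greater than the total degree of every $g_k$, and put
\[
T=S/(f_1,f_2),\qquad N=T/\mm^tT .
\]
The module $N$ has finite length. It is cyclic, and the part of $S$ of degree $0\in\Pic X$ is $\kk$, so $\End_S(N)_0=\kk$. Let $P$ be the minimal $\ZZ^n$-graded free resolution of $N$.

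\smallskip
\noindent\emph{Step 1: the degrees of the generators of $P$.}
Computing with the Koszul resolution of $\kk$ shows that $\Tor_q^S(N,\kk)$ lies in total degrees at most $t+q-1$.

For $q\ge3$ we have $\Tor_q^S(T,\kk)=0$, since $f_1,f_2$ is a regular sequence. Then $\Tor^S_q(N,\kk)$ embeds in $\Tor^S_{q-1}(\mm^tT,\kk)$, which lies in total degrees at least $t+q-1$.

In particular, $P_{s+1}$ is generated in total degree $t+s$, while $P_{s-1}$ is generated in total degrees at most $t+s-2$.

\smallskip
\noindent\emph{Step 2: the classes $[\eta_k]$.}
The vector $\delta_k=k\sigma(u)\in\ZZ^n$ has non-negative total degree and maps to $0$ in $\Pic X$. Every term of the minimal resolution of $\mm^tT$ is generated in total degrees at least $t$, and $N$ vanishes in those degrees. Hence $\Ext^i_S(\mm^tT,N)_{\delta_k}=0$ for all $i$. It follows that
\[
\Ext^2_S(N,N)_{\delta_k}\cong\Ext^2_S(T,N)_{\delta_k}\cong N_{(e,\dots,e)+\delta_k}=\kk\,g_k\ne0 .
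\]
The second isomorphism comes from the Koszul resolution of $T$, using that $f_1$ and $f_2$ annihilate $N$.

Choose a chain map $\eta_k\colon P\to P[2]$ of $\ZZ^n$-degree $\delta_k$ representing a non-zero class. The classes $[\eta_1],\dots,[\eta_{r+1}]$ have $\Pic X$-degree zero. They are linearly independent because the $\delta_k$ are distinct. Since $\eta_k$ does not lower total degree, Step~1 shows that its component $P_{s+1}\to P_{s-1}$ has entries in $\mm$.

\smallskip
\noindent\emph{Step 3: the bundles.}
For $c\in\kk^{r+1}\setminus\{0\}$ put
\[
\eta_c=\sum_kc_k\eta_k,\qquad\cE_c=\cZ_s(F(\eta_c)),\qquad\cP=\cP_s .
\]
Corollary~\ref{cor_table} gives (a). By Step~2 and \eqref{eq_cone}, the differential $F(\eta_c)_{s+1}\to F(\eta_c)_s$ has entries in $\mm$. Moreover, the linear map $c\mapsto[\eta_c]$ is injective. Lemmas~\ref{lem_recover} and \ref{lem_class} now give (b) and (c).
\end{proof}

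\section{The splitting criterion for nef chains}\label{sec_nef}

In this section $X$ is again an arbitrary smooth projective toric variety. By \eqref{eq_thomsen}, the table of a bundle determines the tables of all its toric Frobenius pull-backs. We combine this with Castelnuovo--Mumford regularity, in the spirit of \cite{Ara}.

\begin{proposition}\label{prop_nef}
Let $\cV$ be a vector bundle with $h(\cV)=h(\cV')$, where $\cV'$ is a direct sum of nef line bundles. Then every non-zero map $\psi\colon\cV\to\cO_X$ is a split surjection.
\end{proposition}

\begin{proof}
Fix a very ample divisor $B$ and an integer $\ell>d\,B^d$, and write $\varphi=\varphi_\ell$. Let $j>0$ and $k\ge0$. Since $\varphi_*\cO_X(kB)$ is split, the projection formula gives
\begin{align*}
\dim H^j(X,(\varphi^*\cV)(kB))&=\dim H^j(X,\cV\otimes\varphi_*\cO_X(kB))\\
&=\dim H^j(X,\cV'\otimes\varphi_*\cO_X(kB))\\
&=\dim H^j(X,(\varphi^*\cV')(kB)).
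\end{align*}
The last group is zero, because nef line bundles on $X$ have no higher cohomology by Demazure vanishing \cite[Theorem~9.2.3]{CLS}.

Taking $k=d-j$ for $1\le j\le d$, we see that $(\varphi^*\cV)(dB)$ is $0$-regular with respect to $B$. By Mumford's theorem \cite[Theorem~1.8.5]{Laz}, it is globally generated. The map $(\varphi^*\cV)(dB)\to\cO_X(dB)$ induced by $\psi$ is non-zero, so it is non-zero on global sections.

By the projection formula, this map on sections is the direct sum of the maps
\[
H^0(\psi\otimes\cL)\colon H^0(X,\cV\otimes\cL)\longrightarrow H^0(X,\cL),
\]
where $\cL$ runs over the summands of $\varphi_*\cO_X(dB)$. One of these maps is non-zero, and for it $\cL\cong\cO_X$ by Lemma~\ref{lem_conic}. Thus $\psi$ sends some section of $\cV$ to $1$.
\end{proof}

\begin{theorem}\label{thm_nef}
Let $\cL_1,\dots,\cL_r$ be line bundles on $X$ such that $\cL_{i+1}\otimes\cL_i^{-1}$ is nef for $1\le i<r$. If $\cE$ is a vector bundle with $h(\cE)=h(\bigoplus_i\cL_i)$, then $\cE\cong\bigoplus_i\cL_i$.
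\end{theorem}

\begin{proof}
We use induction on $r$. If $r=0$, then no twist of $\cE$ has a non-zero section, so $\cE=0$.

Let $r\ge1$ and put $\cV=\cE^\vee\otimes\cL_r$. By Remark~\ref{rem_table}(a), $\cV$ has the table of $\bigoplus_i\cL_r\otimes\cL_i^{-1}$, which is a sum of nef line bundles. The table of $\cE$ also shows that
\[
\Hom(\cV,\cO_X)=H^0(X,\cE\otimes\cL_r^{-1})\ne0 .
\]
By Proposition~\ref{prop_nef}, $\cO_X$ is a direct summand of $\cV$. Hence $\cE\cong\cE_1\oplus\cL_r$ for some bundle $\cE_1$. Since $h(\cE_1)=h(\bigoplus_{i<r}\cL_i)$, the induction hypothesis applies to $\cE_1$.
\end{proof}

On a product of projective spaces the nef, movable and effective cones coincide. The hypothesis of \cite{EES} therefore has three natural generalizations. The next example shows that only the nef one is valid in general.

\begin{example}\label{ex_movable}
Let $X$ be the projective bundle $\PP(\cO^{\oplus2}\oplus\cO(2)^{\oplus2})$ over $\PP^1$. In a suitable basis of $\Pic X$, its Cox variables have degrees
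\[
\deg x_1=\deg x_2=(1,0),\qquad\deg x_3=\deg x_4=(1,1),\qquad\deg x_5=\deg x_6=(-1,1).
\]
The minimal non-faces are $\{1,2\}$ and $\{3,4,5,6\}$. For non-empty $I$, the complex $\Sigma_I$ is a cone unless $I$ is one of these two sets or their union. Each of the three meets $A=\{1,2,3,4\}$ in at least two elements. Hence $(A,2)$ is a Koszul pair by Lemma~\ref{lem_signs}.

Let $P$ be the Koszul complex on $x_1,\dots,x_4$. By Corollary~\ref{cor_table}, the bundle $\cZ_1(P)\oplus\cZ_2(P)$ has the table of
\[
\cO_X(-2,-2)\oplus\cO_X(-2,-1)^{\oplus4}\oplus\cO_X(-2,0).
\]
It is not split, since $\Gamma_*(\cZ_1(P))$ is the second syzygy of $S/(x_1,\dots,x_4)$ and has projective dimension two.

The non-zero successive differences of the summands equal $(0,1)$. This class is big, because it lies in the interior of the effective cone, which is spanned by $(1,0)$ and $(-1,1)$. Its sections are spanned by $x_1x_5$, $x_1x_6$, $x_2x_5$ and $x_2x_6$. Its base locus is thus $\{x_5=x_6=0\}$, which has codimension two, so the class is also movable.
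\end{example}

\appendix

\section{Remarks on numerically split bundles on $\PP^1\times\PP^1$}\label{sec_quadric}

Let $X=\PP^1\times\PP^1$. We say that a bundle on $X$ has \emph{no jumping lines} if, for each of the two projections, its splitting type is the same on all fibres. This turns out to be the only condition that a split table imposes on direct summands.

\begin{theorem}
A vector bundle $\cG$ on $X$ is a direct summand of a numerically split bundle if and only if it has no jumping lines.
\end{theorem}

\begin{proof}
Suppose that $\cG$ is a summand of $\cE$, and that $h(\cE)=h(\cE')$ with $\cE'$ split. Let $\pi$ be the second projection, and fix $a\in\ZZ$. The numbers $\dim H^0(X,\cE(a,b))$, for $b\in\ZZ$, determine the vector bundle $\pi_*\cE(a,0)$ on $\PP^1$. Hence $\pi_*\cE(a,0)\cong\pi_*\cE'(a,0)$. The Leray spectral sequence gives
\[
\dim H^1(X,\cE(a,b))=\dim H^1(\PP^1,\pi_*\cE(a,b))+\dim H^0(\PP^1,R^1\pi_*\cE(a,b)).
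\]
The last term is therefore the same for $\cE$ and $\cE'$, and so it vanishes for $b\ll0$. It follows that $R^1\pi_*\cE(a,0)$ is locally free, and so is its summand $R^1\pi_*\cG(a,0)$.

As $R^1\pi_*$ commutes with base change, the dimension of $H^1$ of $\cG(a,0)$ is the same on all fibres of $\pi$. This holds for every $a$, so the splitting type is constant. The same argument applies to the other projection.

Conversely, for any bundle $\cG$ the module $M=\Gamma_*(\cG)$ is finitely generated, and $\Hom_S(M,S)=\Gamma_*(\cG^\vee)$. Define
\[
\varepsilon_\cG(\alpha)=\sum_{i>0}(-1)^i\dim\Ext^i_S(M,S)_\alpha\qquad(\alpha\in\Pic X).
\]
Suppose that $\cG$ has no jumping lines. The open set $\{x_i\ne0\}$ is isomorphic to $\PP^1\times\mathbb{A}^1$. On it the relative Harder--Narasimhan filtration of $\cG$ has quotients $\cO(a)^{\oplus r_a}$. This filtration splits, since $H^1(\PP^1,\cO(b))=0$ for $b>0$. Thus $M[x_i^{-1}]$ is free for each $i$, and $\varepsilon_\cG$ has finite support.

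Consider the bundles $\cZ_1$ and $\cZ_2$ of Example~\ref{ex_quadric}. Their section modules are the second and third syzygies of $\kk$. Hence $\varepsilon_{\cZ_1}$ and $\varepsilon_{\cZ_2}$ are supported at a single point, with values $1$ and $-1$ respectively. After adding finitely many twists of $\cZ_1$ and $\cZ_2$ to $\cG$, we may therefore assume that $\varepsilon_\cG=0$.

Let $F$ be a finite graded free resolution of $M$, with sheafification $\cF$. We claim that
\[
h(\cG)=\sum_q(-1)^qh(\cF_q).
\]
For $H^0$ this is the exactness of the resolution. For $H^2$ it follows from Serre duality and $\varepsilon_\cG=0$. For $H^1$ it then follows from the additivity of the Euler characteristic. Thus $\cG\oplus\bigoplus_{q\text{ odd}}\cF_q$ has the table of the split bundle $\bigoplus_{q\text{ even}}\cF_q$.
\end{proof}

\end{document}
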